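\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}
\usepackage[a4paper,top=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\alc}{\mathcal{A}}
\newcommand{\bX}{\bar{X}}
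\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Canonical divisors of Deligne--Lusztig varieties]
{Canonical divisors of Deligne--Lusztig varieties: triviality and negativity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz and Schr\"oer described the compactified Deligne--Lusztig surfaces for connected Dynkin
diagrams whose canonical divisor has negativity, and found a supersingular K3 surface among them.
We classify negativity and numerical triviality of the canonical divisor in all dimensions and for
all Deligne--Lusztig data. The $K$-trivial varieties exist only in characteristic two. They are the
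products of members of three explicit infinite series of Calabi--Yau varieties. Two series pass
through the K3 surface and lift to characteristic zero, while no member of the third lifts even
modulo four. Negativity is governed by the fundamental alcove. For connected diagrams other than
$A_1$ it occurs in exactly thirty-one cases of full support, all of dimension at most six. We also
determine when the canonical or the anticanonical divisor is nef or ample.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a reductive group in characteristic $p>0$, and let $\varphi\colon G\to G$ be an isogeny
some power of which is an iterate of the Frobenius map $F$. For each element $w$ of the Weyl group,
Deligne and Lusztig \cite{DL} considered the variety $X(w)$ of flags that are in relative position $w$
to their image under $\varphi$. To a reduced expression of $w$, of length $n$, they attached a smooth
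projective compactification $X=\bX(w)$ of dimension $n$, with normal crossing boundary
$D_1+\ldots+D_n$. Throughout, the term \emph{Deligne--Lusztig variety} refers to these
compactifications.

Hansen \cite{Hansen} expressed the canonical divisor as a rational combination
$K_X=\sum\lambda_jD_j$. G\"ortz and Schr\"oer \cite{GS} say that $K_X$ \emph{has negativity} if all
$\lambda_j\leq0$. They set up the theory over the prime field, in terms of \emph{Deligne--Lusztig
data}, tabulated the $\lambda_j$ for surfaces coming from connected Dynkin diagrams, and described
the surfaces with negativity. The first of their main theorems concerns a case where all
coefficients vanish: for $G=\Sp_4$ over $\FF_2$ and $\varphi=F$, the surface $\bX(s_2s_1)$ is the
supersingular K3 surface with Artin invariant one.

In this paper we drop the restrictions on the dimension and on the diagram. The K3 surface then
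becomes a member of an infinite series, and all such series can be listed:

\begin{maintheorem}\label{main:trivial}
{\rm(Compare Thm.\ \ref{thm:trivial})}
A geometrically connected Deligne--Lusztig variety of positive dimension has numerically trivial
canonical divisor if and only if $p=2$ and it is isomorphic, over $\FF_2$, to a product of varieties
from three explicit series
$$
Y_d,\qquad Z_d,\qquad T_d^{\pm}\qquad(d\geq1).
$$
These have dimension $d$, $d$ and $3d$, and arise from powers of $\SL_3$, $\Sp_4$ and $\SL_4$,
respectively.
\end{maintheorem}

The curves $Y_1$ and $Z_1$ are supersingular elliptic curves. The surface $Z_2$ is the K3 surface of
G\"ortz and Schr\"oer, and $Y_2$ is a model of the same geometric surface that appears in the work of
Dolgachev and Kond\=o \cite{DK}. The $T_d^\pm$ are small resolutions of complete intersections in
$(\PP^3\times\PP^3)^d$. The threefolds $T_1^+$ and $T_1^-$ are simply $\bX(s_1s_3s_2)$ for the groups
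$\SL_4(\FF_2)$ and $\SU_4(\FF_2)$. The third series differs sharply from the other two:

\begin{maintheorem}\label{main:lifting}
{\rm(Compare Thm.\ \ref{thm:lifting})}
Each member $X$ of the three series has $\omega_X\simeq\shO_X$ and $H^i(X,\shO_X)=0$ for
$0<i<\dim X$. The $Y_d$ and $Z_d$ lift to $\ZZ_2$. The $T_d^\pm$ do not lift to any local Artin ring
in which $2\neq0$.
\end{maintheorem}

Non-liftable Calabi--Yau threefolds were first found by Hirokado \cite{Hirokado} and Schr\"oer
\cite{Schroeer}; see \cite{HIS}, \cite{CvS}, \cite{BCCO} for further threefolds, and \cite{AZ2} for
higher dimensions and $p\geq5$. The closest precedent for our third series is Ekedahl's description
\cite{Ekedahl} of Hirokado's threefold in characteristic three, as a small resolution of a complete
intersection of Deligne--Lusztig type; see also Langer \cite{Langer}.

We next turn to negativity. Theorems \ref{thm:reduction} and \ref{thm:small} together list all Weyl
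group elements with negativity, for an arbitrary datum. For connected diagrams the answer is short.
We use the Bourbaki numbering, write $w_0$ for the longest element, and set $q=p^{b/a}$ if
$\varphi^a=F^b$.

\begin{maintheorem}\label{main:negativity}
{\rm(Compare Section \ref{subsec:connected})}
Suppose that the Dynkin diagram is connected and that $\bX(w)$ is geometrically connected. Then the
canonical divisor has negativity exactly in the following cases:
$$
\begin{array}{lll}
\toprule
\text{type}&q&w\\
\midrule
A_1&\text{arbitrary}&s_1\\
A_2&2&s_1s_2,\ s_2s_1,\ w_0\\
{}^2A_2&2&\text{all }w\neq1\\
A_2,\ {}^2A_2&3&w_0\\
C_2&2&s_2s_1,\ s_2s_1s_2,\ w_0\\
A_3,\ {}^2A_3&2&s_1s_3s_2,\ s_1s_3s_2s_1,\ s_1s_3s_2s_3,\ s_1s_3s_2s_1s_3,\ w_0\\
{}^2C_2&\sqrt2&\text{all }w\neq1\\
{}^2G_2&\sqrt3&s_2s_1\\
\bottomrule
\end{array}
$$
\end{maintheorem}

The elements of length two give back the table in \cite{GS}, Section 2.2. Our proof uses no computer.
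The coefficients $\lambda_j+1$ are the values of a certain weight $\mu_w$ on the inversions of $w$.
The main point is that, once $\mu_w$ is dominant and $w$ has full support, the bound $\mu_w\leq1$ on
the inversions spreads to all positive coroots. Thus $\mu_w$ lies in the fundamental alcove, which
forces the Coxeter number to be at most four.

As G\"ortz and Schr\"oer point out, the $\lambda_j$ do not by themselves locate $K_X$ with respect to
the nef cone. We settle this with a second expression $K_X=\sum(c_j-2)H_j$. Here the $H_j$ are
globally generated, and the integer $c_j\geq0$ is a weighted count of letters in the expression for $w$.

\begin{maintheorem}\label{main:nef}
{\rm(Compare Thm.\ \ref{thm:nef})}
Let $X$ be a geometrically connected Deligne--Lusztig variety. Then $K_X$ is nef if and only if all
$c_j\geq2$, and ample if and only if all $c_j\geq3$. If $-K_X$ is nef, then $X$ is a product of
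projective lines and of Deligne--Lusztig varieties for powers of $\SL_3$, $\Sp_4$ or $\SL_4$ in
characteristic two. The only Fano varieties among the $X$ are the products of projective lines.
\end{maintheorem}

Theorem \ref{thm:nef} also contains an exact criterion for $-K_X$ to be nef. The $H_j$ are modeled on
the generators of the nef cone of a Bott--Samelson variety, due to Lauritzen and Thomsen \cite{LT}.
The Fano and weak Fano Bott--Samelson varieties were characterized by Chary \cite{Chary}. Our results
concern the varieties $\bX(w)$ themselves rather than their birational models; we do not compute
Kodaira dimensions in general.

Here is the plan of the paper. Section \ref{sec:dualizing} fixes notation and gives the two
expressions for $K_X$. In Section \ref{sec:nef} we construct test curves and prove Theorem
\ref{main:nef}. Section \ref{sec:trivial} treats the $K$-trivial varieties and their liftings. Section
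\ref{sec:negativity}, which depends only on Section \ref{sec:dualizing}, contains the classification
of negativity.

\section{Dualizing sheaves}\label{sec:dualizing}

\subsection{Deligne--Lusztig data and words}\label{subsec:data}

We use the framework of \cite{GS}, Section 1. A Deligne--Lusztig datum amounts to a pinned reductive
group $G$ over $k=\FF_p$, with Borel group $B$, and an isogeny $\varphi$ of the pinned group with
$\varphi^a=F^b$ for some $a,b\geq1$. We may and do assume that $G$ is semisimple and simply connected.
Curves and numerical equivalence are taken over an algebraic closure of $k$.

Write $\Phi$ for the root system, $W$ for the Weyl group and $\bbS$ for the set of simple reflections.
Let $\alpha_s$ and $\varpi_s$ be the simple roots and fundamental weights, and $\rho=\sum\varpi_s$.
For $s\neq t$ put $n_{st}=\langle\alpha_s,\alpha_t^\vee\rangle\langle\alpha_t,\alpha_s^\vee\rangle$,
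and call $s,t$ \emph{neighbors} if $n_{st}\neq0$.

The isogeny determines a permutation $\sigma$ of the roots and of the coroots, preserving the simple
ones, and a $W$-invariant function $q$ with values in $\{1,p,p^2,\ldots\}$, such that
$$
\varphi^*(\sigma\alpha)=q_\alpha\alpha\quadand\varphi_*(\alpha^\vee)=q_\alpha\,\sigma\alpha^\vee.
$$
We also write $q_{\alpha^\vee}$ for $q_\alpha$ and $q_s$ for $q_{\alpha_s}$. The induced automorphism
$\sigma$ of $W$ satisfies $\varphi^*\circ\sigma(w)=w\circ\varphi^*$. On an irreducible component of
$\Phi$ there are two possibilities. Either $q$ is constant, and $\sigma$ is an isomorphism onto a
component. Or the diagram has an edge with $n_{st}=p$, the map $\sigma$ interchanges long and short
roots, and $q$ takes some value $q_0$ on the long roots and the value $pq_0$ on the short roots.
Since $\varphi_*$ normalizes the finite group $W$, we have for each $w\in W$:
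\begin{equation}\label{eq:expanding}
\text{Some power of $\varphi_*\circ w$ is multiplication by an integer $>1$.}
\end{equation}

Let $(t_1,\ldots,t_n)$ be a word in $\bbS$, not necessarily reduced. A \emph{gallery} of this type is a
sequence $(B_0,\ldots,B_n)$ in $G/B$ where $B_{j-1},B_j$ have relative position $1$ or $t_j$. The
Deligne--Lusztig variety $X=\bX(t_1,\ldots,t_n)$ is the scheme of galleries with $B_n=\varphi(B_0)$.
It is smooth and projective of dimension $n$, and the divisors $D_j=\{B_{j-1}=B_j\}$ are smooth with
normal crossings (\cite{DL}, Lemma 9.11 and \cite{DMR}, Section 2.3). Non-reduced words give no new
varieties, see Section \ref{subsec:strings}.

The \emph{support} of a word is the smallest $\sigma$-stable subset of $\bbS$ containing its letters.
The support of $w\in W$ is that of a reduced expression. The scheme $X$ is geometrically connected if
and only if the support is all of $\bbS$. In general, its geometric components are the varieties for
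the Levi group given by the support (\cite{BR} and \cite{GS}, Section 1.9). We call the datum
\emph{indecomposable} if $\sigma$ permutes the components of the Dynkin diagram transitively. Every $X$
is a product of varieties for indecomposable data.

\subsection{Two canonical bundle formulas}\label{subsec:formulas}

Extend the word to all $j\in\ZZ$ by $t_{j+n}=\sigma(t_j)$, and the gallery to all $j\geq0$ by
$B_{j+n}=\varphi(B_j)$. Define rational weights $\beta_j$ and coweights $\beta_j^\vee$ by
$$
\beta_j=\alpha_{t_j},\quad\beta_j^\vee=\alpha_{t_j}^\vee\quad(1\leq j\leq n),\qquad
\beta_j=\varphi^*(\beta_{j+n}),\quad\beta_{j+n}^\vee=\varphi_*(\beta_j^\vee)\quad(j\in\ZZ).
$$
Then $\beta_j=Q_j\alpha_{t_j}$ and $\beta_j^\vee=Q_j^{-1}\alpha_{t_j}^\vee$, where
$Q_j=q_{t_j}Q_{j+n}$. The number $Q_j$ is an integer for $j\leq n$, and $Q_j^{-1}$ is an integer for
$j\geq1$.

For a weight $\lambda$, let $L_j(\lambda)\in\Pic(X)$ be the pullback along $B_j$ of the corresponding
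class on $G/B$. We normalize so that dominant weights give globally generated sheaves; this sign is
opposite to the one in \cite{GS}. Then $L_{j+n}(\lambda)=L_j(\varphi^*\lambda)$, and
\begin{equation}\label{eq:step}
L_j(\lambda)-L_{j-1}(t_j\lambda)=\langle\lambda,\beta_j^\vee\rangle D_j\qquad(1\leq j\leq n).
\end{equation}
Indeed, this holds on the $\PP^1$-bundle over $G/B$ of pairs in relative position $1$ or $t_j$. There
both sides have the same degree on fibers, and the same restriction to the diagonal, whose normal
sheaf has weight $\beta_j$.

Via $B_n$, the scheme of all galleries is an iterated $\PP^1$-bundle over $G/B$, with relative tangent
classes $L_{j-1}(\beta_j)$. Inside it, $X$ is the preimage of the graph of $\varphi$, so its normal
sheaf is the pullback of the tangent sheaf along $B_n$. Adjunction, and \eqref{eq:step} for
$\lambda=\rho$, give Hansen's formula
\begin{equation}\label{eq:hansen}
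K_X=-\sum_{j=1}^nL_{j-1}(\beta_j)=L_0(\kappa)-\sum_{j=1}^nD_j,\qquad\text{where }\kappa=\varphi^*\rho-\rho.
\end{equation}
By \eqref{eq:expanding}, for each $w\in W$ there is a unique rational weight $\mu_w$ with
\begin{equation}\label{eq:mu}
\varphi^*\mu_w-w\mu_w=\kappa.
\end{equation}
For $w=t_1\cdots t_n$ we add up the equations \eqref{eq:step} for $\lambda=t_{j+1}\cdots t_n\mu_w$, and
obtain
\begin{equation}\label{eq:boundary}
K_X=\sum_{j=1}^n\lambda_jD_j\quad\text{in }\Pic(X)_\QQ,\qquad
\lambda_j=\langle\mu_w,t_n\cdots t_{j+1}\beta_j^\vee\rangle-1.
\end{equation}
These are the coefficients tabulated in \cite{GS}, Section 2, where the formula is written in terms of
a multiple of $-w\mu_w$.

For the second formula, let $j^-$ be the largest index $i<j$ with $t_i=t_j$, and put
$$
a_{ij}=-\langle\beta_i,\beta_j^\vee\rangle\quadand c_j=\sum_{j^-<i<j}a_{ij}.
$$
These numbers do not change if all indices are shifted by $n$. For $i<j$ and $t_i\neq t_j$, it follows
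that $a_{ij}$ is a non-negative integer, which is positive exactly if $t_i,t_j$ are neighbors. Set
$H_j=L_{j-1}(\varpi_{t_j})$ for $1\leq j\leq n$, and $H_{j+n}=H_j$.

\begin{proposition}\label{prop:second}
The classes $H_1,\ldots,H_n$ are globally generated, their sum is ample, and
$K_X=\sum_{j=1}^n(c_j-2)H_j$ in $\Pic(X)$.
\end{proposition}

\begin{proof}
We have $L_i(\varpi_t)=L_{i-1}(\varpi_t)$ for $t\neq t_i$. So if $i\geq0$, and $j$ is the first index
$>i$ with $t_j=t$, then
\begin{equation}\label{eq:vertex}
L_i(\varpi_t)=L_{j-1}(\varpi_t)=Q_j^{-1}H_j.
\end{equation}
The ample class $L_0(\rho)+\ldots+L_{n-1}(\rho)$ is therefore a positive combination of the globally
generated classes $H_j$, and so $\sum H_j$ is ample. Expanding $\beta_i$ in fundamental weights gives
\begin{equation}\label{eq:root}
L_{i-1}(\beta_i)=2H_i-\sum_{j:\;j^-<i<j}a_{ij}H_j\qquad(1\leq i\leq n).
\end{equation}
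Now insert this into \eqref{eq:hansen} and use periodicity.
\end{proof}

\section{Position with respect to the nef cone}\label{sec:nef}

In this section the datum is indecomposable and the word has full support.

\subsection{Formulation of the criterion}

Call an index $j$ \emph{exceptional} if there is some $i\equiv j$ modulo $n$ with $j^-<i<j$ such that
$t_i$ is a neighbor of $t_j$. This requires that a $\sigma$-orbit contains two neighbors, as in type
${}^2A_2$.

\begin{theorem}\label{thm:nef}
For $X=\bX(t_1,\ldots,t_n)$ the following holds:
\begin{enumerate}
\item $K_X$ is nef if and only if all $c_j\geq2$, and ample if and only if all $c_j\geq3$.
\item $K_X$ is numerically trivial if and only if all $c_j=2$. Then $\omega_X\simeq\shO_X$.
\item $-K_X$ is nef if and only if either all $c_j\leq2$, or $\bbS$ is a single $\sigma$-orbit of even
size $2e$ and there is an exceptional index $j$ with $a_{j-en,j}=2$.
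\item Suppose $-K_X$ is nef. Then either the components of $\Phi$ have type $A_1$ and
$X\simeq(\PP^1)^n$, or else $p=2$, the components have type $A_2$, $C_2$ or $A_3$, and $-K_X$ is not
ample.
\end{enumerate}
\end{theorem}

Theorem \ref{main:nef} follows by taking products. We give the proof after three lemmas.

\subsection{Test curves}

\begin{lemma}\label{lem:dual}
If $1\leq j\leq n$ is not exceptional, there is a curve $\Gamma\subset X$ with $H_j\cdot\Gamma>0$ and
$H_i\cdot\Gamma=0$ for all other $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Put $s=t_j$, let $U_m$ be the root group for $-\alpha_{\sigma^ms}$, and set
$$
M_i=\{m\in\ZZ\mid j^-+mn\leq i<j+mn\}.
$$
If $m<m'$ lie in $M_i$, then $j^-<j-(m'-m)n<j$. So $\sigma^ms$ and $\sigma^{m'}s$ are distinct and
are not neighbors, and $U_m$ commutes with $U_{m'}$. Choose a lower bound $m_0$ for
$M_0\cup\ldots\cup M_n$. For $u\in U_{m_0}$ put
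$$
u_m=\varphi^{m-m_0}(u)\in U_m\quadand B_i=\Bigl(\prod_{m\in M_i}u_m\Bigr)B\qquad(0\leq i\leq n).
$$
We have $M_n=M_0+1$, and $M_{i-1}$ differs from $M_i$ only by elements $m$ with $\sigma^ms=t_i$. So we
obtain a morphism $U_{m_0}\to X$. Let $\Gamma$ be the closure of its image.

The class $H_i$ is the pullback along $B_{i-1}$ of an ample class on $G/P$, where $P$ is the maximal
parabolic omitting $t_i$. The image of $B_{i-1}$ in $G/P$ depends on $u$ if and only if
$\sigma^ms=t_i$ for some $m\in M_{i-1}$. This means $j^-<i-mn\leq j$ and $t_{i-mn}=s$, which for
$1\leq i\leq n$ happens exactly if $i=j$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Let $1\leq j\leq n$ be exceptional, and let $O$ be the $\sigma$-orbit of $s=t_j$. Then $O$ has even size
$2e$, and $t=\sigma^es$ is the only neighbor of $s$ in $O$. The number $c=a_{j-en,j}$ satisfies
$$
c^2=n_{st}\prod_{r\in O}q_r\quadand c_j\geq c\geq2.
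$$
There is a curve $\Gamma$ with $H_j\cdot\Gamma>0$ and $K_X\cdot\Gamma\geq0$, for which we have the
implications
$$
c_j=2\ \Longrightarrow\ K_X\cdot\Gamma=0\ \Longrightarrow\ (c=2\text{ and }O=\bbS)\ \Longrightarrow\ -K_X\text{ is nef}.
$$
\end{lemma}

\begin{proof}
The diagram on $O$ is a forest with at least one edge, and $\sigma$ is transitive on its vertices. So
each vertex has exactly one neighbor. If $\sigma^ms$ is a neighbor of $s$, then so is $\sigma^{-m}s$,
and the first assertion follows. Since $j$ is exceptional, we get $j^-<j-en$ and $c_j\geq c$. By
periodicity, $c^2=a_{j-2en,j-en}\,a_{j-en,j}=n_{st}Q_{j-2en}$. Here $Q_{j-2en}=\prod_{r\in O}q_r$
exceeds one by \eqref{eq:expanding}, so $c\geq2$.

The letter $s$ does not occur in the interval $[j-en,j)$, hence $t$ does not occur in $[j,j+en)$. Each
residue class modulo $n$ with letters in $O$ has exactly one member in the latter interval with letter
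in $\{s,t\}$. Consequently
$$
I=\{i\mid j\leq i<j+en,\ t_i=s\}
$$
is a system of representatives for these classes. Let $l=\max I$, and let $\Gamma$ be a component of
the intersection of all $D_i$ with $i\not\equiv l$ modulo $n$.

For $r\notin O$, the degree of $L_i(\varpi_r)$ on $\Gamma$ does not depend on $i\geq0$. It vanishes,
because $L_{an}=p^bL_0$. In particular $H_i\cdot\Gamma=0$ if $t_i\notin O$. The degrees of
$L_{i-1}(\varpi_s)$ and of $L_{i-1}(\varpi_t)$ do not depend on $i\in I$. So the numbers
$H_i\cdot\Gamma$ with $i\in I$ are positive multiples of each other. They are positive, because
$\sum H_i$ is ample. For $i\in I$ we now get from \eqref{eq:root}
$$
L_{i-1}(\alpha_s)\cdot\Gamma=L_{j-1}(\alpha_s)\cdot\Gamma=(2-c)\,H_j\cdot\Gamma\leq0.
$$
For $t_i\notin O$, the same formula shows $L_{i-1}(\beta_i)\cdot\Gamma\leq0$, with strict inequality if
$t_i$ has a neighbor in $O$. Such a letter exists unless $O=\bbS$, because the datum is indecomposable
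and the support is full. The class $L_{i-1}(\beta_i)$ depends only on $i$ modulo $n$. So
\eqref{eq:hansen} gives $K_X\cdot\Gamma\geq0$ and the second implication.

We have $c_j\geq\sum_{i\in I}a_{i-en,j}\geq c+|I|-1$. Thus $c_j=2$ forces $I=\{j\}$, and Proposition
\ref{prop:second} gives the first implication.

Finally suppose $c=2$ and $O=\bbS$. Then $L_{j-1}(\alpha_s)=0$ by \eqref{eq:root}. Let $i\in I$. In the
simple factor of $G$ belonging to $\{s,t\}$, the flags $B_{j-1}$ and $B_{i-1}$ have relative position
$1$ or $s$. On the scheme of such pairs, the sum of the two classes of weight $\alpha_s$ is twice the
diagonal, as in \eqref{eq:step}. Hence $L_{i-1}(\alpha_s)$ has degree $\geq0$ on each curve that does
not map to the diagonal. On the other curves it agrees with $L_{j-1}(\alpha_s)=0$. So $-K_X$ is nef, by
\eqref{eq:hansen}.
\end{proof}

\subsection{Restrictions on the diagram}

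For $t\in\bbS$, let $i(t)\leq0<j(t)$ be the two indices with letter $t$ that are closest to the origin
on either side. Thus $j(t)^-=i(t)$.

\begin{lemma}\label{lem:star}
Suppose that all $c_j\leq2$, and that the components do not have type $A_1$. Then $p=2$, the type is
$A_2$, $C_2$ or $A_3$, and some $c_j$ equals two. Moreover, each component on which $q>1$ contains a
vertex $s$ such that all its other vertices $t$ are neighbors of $s$ and satisfy $i(t)<i(s)$.
\end{lemma}

\begin{proof}
Let $C\subset\bbS$ be a component for which $C'=\{s\in C\mid q_s>1\}$ is non-empty. Then either
$C'=C$, or $C'$ corresponds to the short simple roots. We choose $C$ so that in the second case it does
not have type $B_r$ with $r\geq3$. This is possible: if $\sigma$ maps a component of type $B_r$ to one
of type $C_r$, then it also maps some component of type $C_r$ to one of type $B_r$.

Let $\Theta$ be the graph formed by the edges that meet $C'$. It is connected and contains any multiple
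edge of $C$. It is the whole diagram of $C$, except that one simple edge is missing if $C\neq C'$ has
type $F_4$.

Consider an edge $\{s,t\}$ of $\Theta$ with $i(t)<i(s)$, and call $t$ its \emph{head}. The summand
$a_{i(s),j(t)}$ of $c_{j(t)}$ is a non-zero integral multiple of
$$
q_s\langle\alpha_s,\alpha_t^\vee\rangle=q_t\langle\alpha_{\sigma s},\alpha_{\sigma t}^\vee\rangle,
$$
hence divisible by $p$. So $p=2$ and $a_{i(s),j(t)}=c_{j(t)}=2$. Furthermore, $i(s)$ is the only index
between $i(t)$ and $j(t)$ whose letter is a neighbor of $t$. In particular $j(t)<j(r)$ for all
neighbors $r$ of $t$, so two heads are never neighbors. If $\{t,r\}$ were a second edge of $\Theta$, we
would have $i(r)<i(t)$, and $r$ would be a head. Thus each head is a leaf of $\Theta$. It follows that
$\Theta$ is a star with some center $s$, whose other vertices are the heads. This proves the last
assertion.

For each head $t$, the number $a_{j(t),j(s)}$ is a summand of $c_{j(s)}$, and
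$$
2a_{j(t),j(s)}=a_{i(s),j(t)}\,a_{j(t),j(s)}=n_{st}\,Q_{i(s)}/Q_{j(s)}\geq n_{st}\,q_s.
$$
So $\sum_tn_{st}\leq2$, provided that $s\in C'$. If $C$ has rank at least three, then $s$ is an inner
vertex of $\Theta$, and hence lies in $C'$. So $\Theta$ consists of two simple edges, and the type is
$A_3$. Type $G_2$ is excluded as well, because there $p=2$ implies $C'=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
The conditions in (i) are sufficient by Proposition \ref{prop:second}, and necessary by Lemmas
\ref{lem:dual} and \ref{lem:exceptional}. These lemmas also show that no $H_j$ is numerically trivial.
So (ii) follows from (i) and Proposition \ref{prop:second}.

The two conditions in (iii) are sufficient by Proposition \ref{prop:second} and Lemma
\ref{lem:exceptional}, respectively. Suppose now that $-K_X$ is nef. If there is an exceptional index,
Lemma \ref{lem:exceptional} gives $K_X\cdot\Gamma=0$ and the second condition in (iii). The equation
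$4=n_{st}\prod q_r$ then shows that $p=2$ and that the type is $A_2$ or $C_2$. If there is no
exceptional index, Lemma \ref{lem:dual} gives $c_j\leq2$ for all $j$. Outside type $A_1$, assertion
(iv) then follows from Lemmas \ref{lem:star} and \ref{lem:dual}. In type $A_1$, the $n$ coordinates in
$\PP^1$ that are replaced in the $n$ steps of the gallery can be chosen freely and determine all
others, so $X\simeq(\PP^1)^n$.
\end{proof}

\section{The \texorpdfstring{$K$}{K}-trivial case}\label{sec:trivial}

\subsection{Formulation of structure results}\label{subsec:series}

We define the three series over $k=\FF_2$. The index $m$ runs through $\ZZ/d\ZZ$, and points of
projective spaces are regarded as lines. With the standard dot product on $k^3$, set
$$
Y_d=\{(x_m)\in(\PP^2)^d\mid x_m\cdot F(x_{m+1})=0\text{ for all }m\}.
$$

Next endow $V=k^4$ with the symplectic form $\langle x,y\rangle=x_1y_4+x_2y_3+x_3y_2+x_4y_1$. The kernel
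of the induced map $\Lambda^2V\to k$, modulo the invariant vector $e_1\wedge e_4+e_2\wedge e_3$, has the
basis $e_1\wedge e_2$, $e_1\wedge e_3$, $e_2\wedge e_4$, $e_3\wedge e_4$. We use it to identify this
subquotient with $V$. The action on the subquotient is the special isogeny $\psi\colon\Sp_4\to\Sp_4$.
It satisfies $\psi^2=F$ and has $q_{s_1}=2$ and $q_{s_2}=1$, see \cite{GS}, Section 8.2. For a line
$x\subset V$, the subspace $x\wedge x^\perp$ maps bijectively onto an isotropic plane $\Pi(x)\subset V$.
This is the plane in the $\psi$-image of any isotropic flag with line $x$. Set
$$
Z_d=\{(x_m)\in(\PP^3)^d\mid x_m\subset\Pi(x_{m+1})\text{ for all }m\}.
$$

Finally fix a sign. Given lines $x_m,y_m\subset V$, write $(x'_m,y'_m)=(Fx_{m+1},Fy_{m+1})$, except that
for the minus sign we put $(x'_d,y'_d)=(Fy_1,Fx_1)$. With $U_m$ running through all planes in $V$, set
$$
T_d^\pm=\{(x_m,U_m,y_m)_m\mid x_m,x'_m\subset U_m\text{ and }y_m,y'_m\subset U_m^\perp\text{ for all }m\}.
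$$

\begin{theorem}\label{thm:trivial}
The schemes $Y_d$, $Z_d$, $T_d^\pm$ are Deligne--Lusztig varieties of dimension $d$, $d$, $3d$ with
trivial dualizing sheaf. Conversely, let $X$ belong to an indecomposable datum and a word of full
support. If $K_X$ is numerically trivial, then $p=2$ and $X$ is isomorphic to one of them.
\end{theorem}

\begin{theorem}\label{thm:lifting}
Let $X$ be one of $Y_d$, $Z_d$, $T_d^\pm$.
\begin{enumerate}
\item We have $H^i(X,\shO_X)=0$ for $0<i<\dim X$.
\item The $Y_d$ and $Z_d$ are closed fibers of smooth projective schemes over $\ZZ_2$.
\item Let $R$ be a local Artin ring with residue field $k'$ of characteristic two. If
$T_d^\pm\otimes k'$ is the closed fiber of a flat $R$-scheme, then $2=0$ in $R$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the classification}\label{subsec:strings}

For an indecomposable datum, write $G=\prod_{m\in\ZZ/d\ZZ}G_m$ with simple factors, numbered so that
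$\varphi$ consists of isogenies $\varphi_m\colon G_{m+1}\to G_m$. Let $\mathbf w_m$ be the subword
belonging to $G_m$. A point of $X$ is a family of galleries of types $\mathbf w_m$, where the $m$-th
gallery ends at the $\varphi_m$-image of the beginning of the next one. We record this as a cyclic
\emph{string}
$$
\mathbf w_1\,\varphi_1\,\mathbf w_2\,\varphi_2\cdots\mathbf w_d\,\varphi_d.
$$
The following moves and their inverses may change the datum, but they do not change $X$:
\begin{itemize}
\item[(a)] Compose two isogenies that have the empty word between them.
\item[(b)] If $\mathbf w_{m+1}$ begins with a letter $s$ with $q_s=1$, replace $\varphi_m\,s$ by
$\sigma(s)\,\varphi_m$.
\end{itemize}
For (a) this is clear. For (b), note that $\varphi_m$ maps the projective line of type $s$ through a flag
isomorphically onto the line of type $\sigma(s)$ through its image. The moves allow us to remove all
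$\varphi_m$ that are isomorphisms. They also allow us to insert identity maps between letters, and
thereby to make any word reduced.

Write $\tau$ for the diagram automorphism of $\SL_3$ or $\SL_4$. Over $\FF_2$, it acts on flags by taking
orthogonal complements for the anti-diagonal bilinear form. In dimension three this form is equivalent
over $\FF_2$ to the dot product, and in dimension four it is our symplectic form. We claim that the strings
\begin{equation}\label{eq:strings}
(s_1\,\tau F)^d,\qquad(s_1\,\psi)^d,\qquad(s_1s_3s_2\,F)^d,\qquad(s_1s_3s_2\,F)^{d-1}\,s_1s_3s_2\,\tau F
\end{equation}
give $Y_d$, $Z_d$, $T_d^+$, $T_d^-$. In the first two cases, let $x_m\subset U_m$ be the beginning of the
$m$-th gallery. A step of type $s_1$ does not move the plane, so the only condition is
$U_m=F(x_{m+1})^\perp$, respectively $U_m=\Pi(x_{m+1})$. In the other two cases, write $(x,U,y)$ for the
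flag $x\subset U\subset y^\perp$, so that $\tau(x,U,y)=(y,U^\perp,x)$. Then the $m$-th gallery is
\begin{equation}\label{eq:gallery}
(x_m,U_m,y_m),\quad(x'_m,U_m,y_m),\quad(x'_m,U_m,y'_m),\quad(x'_m,U'_m,y'_m),
\end{equation}
where the last flag is the $\varphi_m$-image of $(x_{m+1},U_{m+1},y_{m+1})$. This proves the claim.

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
We keep track of the partial sums of the $c_j$, by a variant of the numbers game \cite{Mozes}. For
$0\leq i\leq n$ and $t\in\bbS$, let $\delta_i(t)$ be the sum of the $-\langle\beta_l,\alpha_t^\vee\rangle$
over those $l\leq i$ that come after the last index $\leq i$ with letter $t$. This attaches to each
position in the string a \emph{state}, namely a vector of non-negative integers indexed by the simple
reflections of the current factor. Reading from left to right, the state changes as follows:
\begin{itemize}
\item A letter $s$ resets the entry at $s$ to zero, and adds $-\langle\alpha_s,\alpha_t^\vee\rangle$ to
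the entry at each neighbor $t$.
\item After an isogeny, the entry at $t$ is $q_t$ times the previous entry at $\sigma(t)$.
\end{itemize}
Every entry is eventually reset, so these rules determine the states. The entry that the $j$-th letter
resets is $c_j$. By Theorem \ref{thm:nef}, the divisor $K_X$ is numerically trivial if and only if
\emph{each letter resets an entry equal to two}, and then $\omega_X\simeq\shO_X$.

Assume this condition. Entries do not decrease until they are reset, so all entries are at most two. By
Lemma \ref{lem:star} we have $p=2$, and the type is $A_2$, $A_3$ or $C_2$. Note that type $A_1$ has all
$c_j=0$. We may suppose that no $\varphi_m$ is an isomorphism.

\emph{Types $A_2$ and $A_3$.} Consider the state just after an isogeny. By the last assertion of Lemma
\ref{lem:star}, it is zero at a vertex $s$ that is a neighbor of all others, and a positive multiple of $q$
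elsewhere. So $q=2$, and each $\varphi_m$ is $F$ or $\tau F$. Up to symmetry, the state is $(2,0)$ or
$(2,0,2)$. An isogeny can only follow a state with all entries at most one. Up to the order of $s_1$ and
$s_3$, the continuation is therefore forced:
$$
(2,0)\xrightarrow{\,s_1\,}(0,1)\quadand
(2,0,2)\xrightarrow{\,s_1s_3\,}(0,2,0)\xrightarrow{\,s_2\,}(1,0,1),
$$
and then the next isogeny must come. In type $A_2$ we identify each $G_m$ with $\SL_3$ so that
$\mathbf w_m=s_1$, which forces $\varphi_m=\tau F$. In type $A_3$ we identify the $G_m$ with $\SL_4$ so
that $\varphi_m=F$ for $1\leq m<d$. This gives the strings for $Y_d$ and $T_d^\pm$.

\emph{Type $C_2$.} Each $\varphi_m$ is a power of $\psi$, so by move (a) we may assume $\varphi_m=\psi$.
Move (b) replaces $\psi s_2$ by $s_1\psi$ and lowers the number of letters $s_2$. So we may also assume
that $\psi$ is never followed by $s_2$. The rules read
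$$
(2,y)\xrightarrow{\,s_1\,}(0,y+1),\qquad(x,2)\xrightarrow{\,s_2\,}(x+2,0),\qquad(x,y)\xrightarrow{\,\psi\,}(2y,x).
$$
The first entry is always even, so after $\psi$ both entries are even. The state $(0,0)$ would persist
forever without any letter, the state $(2,2)$ has no continuation, and $(0,2)$ can only be followed by
$s_2$. Hence the state after each $\psi$ is $(2,0)$. The next symbol is not $\psi$, as this would produce
$(0,2)$. So it is $s_1$, leading to $(0,1)$, after which only $\psi$ is possible. This is the string for
$Z_d$.

Conversely, the states just displayed show that the strings \eqref{eq:strings} satisfy the condition.
\end{proof}

Theorem \ref{main:trivial} follows by decomposing the datum. All products really occur: after inserting
an identity map next to each $F$ or $\tau F$, all the data \eqref{eq:strings} satisfy $\varphi^{2b}=F^b$
for sufficiently divisible $b$, so their product is again a datum. The K3 surface of \cite{GS}, Theorem
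6.1 has the string $s_2s_1F$, which our moves turn into $s_1\psi\,s_1\psi$. It is thus $Z_2$.

\subsection{Coherent cohomology}\label{subsec:cohomology}

Write $T=T_d^\pm$, and let $\bar T\subset(\PP^3\times\PP^3)^d$ be defined by the $3d$ equations
\begin{equation}\label{eq:ci}
\langle x_m,y_m\rangle=\langle x'_m,y_m\rangle=\langle x_m,y'_m\rangle=0.
\end{equation}
Forgetting the $U_m$ gives a morphism $\pi\colon T\to\bar T$.

\begin{lemma}\label{lem:small resolution}
The scheme $\bar T$ is a complete intersection, $\pi$ is a small resolution, and
$R\pi_*\shO_T=\shO_{\bar T}$.
\end{lemma}

\begin{proof}
Let $I\subset\PP^3\times\PP^3$ be given by $\langle x,y\rangle=0$. Then $I^d=G/P$, for $G=\SL_4^d$ and a
$\varphi$-stable parabolic $P$. With $(x,y)\in I$ the base point, consider
$$
\Sigma=\{(x',y')\in I\mid\langle x',y\rangle=\langle x,y'\rangle=0\}.
$$
This is a hypersurface in $\PP^2\times\PP^2$ defined by a bilinear form of rank two, hence a threefold with
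one ordinary double point. The triples $(x',U,y')$ with $x,x'\subset U$ and $y,y'\subset U^\perp$ form a
$\PP^1\times\PP^1$-bundle $\tilde\Sigma$ over $\PP^1$, which is a small resolution of $\Sigma$. In
particular, the derived direct image of $\shO_{\tilde\Sigma}$ is $\shO_\Sigma$.

The Lang map $g\mapsto g^{-1}\varphi(g)$ is \'etale, so $g\mapsto g^{-1}\varphi(g)P$ is a smooth morphism
$G\to G/P$. The pullback of $\tilde\Sigma^d\to\Sigma^d$ along it coincides with the pullback of $\pi$ along
$g\mapsto gP$. Hence $\dim\bar T=3d$, and the assertions follow by flat base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting} {\rm(i)} and {\rm(ii)}]
For the complete intersections $Y_d$ and $\bar T$, form the graph whose vertices are the factors $\PP^N$ of
the ambient space and whose edges are the equations. It is connected. At each vertex, the degrees of the
incident equations in that factor add up to $N+1$. The terms of the Koszul resolution are invertible
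sheaves indexed by sets $E$ of edges. By the K\"unneth formula, such a term is acyclic unless, at each
vertex, $E$ contains all or none of the incident edges. So only the two extreme terms have cohomology,
which gives (i) for $Y_d$ and, by the lemma, for $T$.

Let $\shN=x^\perp/x$ be the null-correlation sheaf on $\PP^3$. The planes $\Pi(x)\simeq x\wedge x^\perp$
form a Lagrangian subbundle $\shN(-1)\subset V\otimes\shO$, with quotient $\shN(1)$. So $Z_d$ is the zero
scheme of a section of
$$
\bigoplus_m\pr_m^*\shO(1)\otimes\pr_{m+1}^*\shN(1),
$$
which is regular because $\dim Z_d=d$. The Koszul terms are indexed by $(i_m)\in\{0,1,2\}^d$. They are
external products whose $m$-th factor is $\Lambda^{i_{m-1}}(\shN(-1))\otimes\shO(-i_m)$. For
$i_{m-1}\in\{0,2\}$, this factor is acyclic unless $i_m=i_{m-1}$. So only constant tuples can contribute.
The tuple $(1,\ldots,1)$ does not, because $\shN(-2)$ is the cohomology of a monad
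$\shO(-3)\to\shO(-2)^{\oplus4}\to\shO(-1)$ with acyclic terms. This gives (i) for $Z_d$.

The equations of $Y_d$ lift to $\ZZ_2$. The sheaf $\shN$ lifts as well. Since $\shN(1)=\Omega^1(2)/\shO$, we
have $H^1(\PP^3,\shN(1))=0$. So the map $V\otimes\shO\to\shN(1)$ lifts, and with it the section defining
$Z_d$. The lifted zero schemes are smooth along the closed fiber by the Jacobian criterion, hence smooth.
\end{proof}

Write $\shO_T(a,b)$ for the pullback of $\shO(a,b)$ along $(x_1,y_1)\colon T\to\PP^3\times\PP^3$.

\begin{lemma}\label{lem:twists}
We have $H^1(\shO_T(1,1))=0$, and $H^0(\shO_T(1,1))$ is the space of bilinear forms on $V$ modulo the
symplectic form. If $T\neq T_1^-$, then also $H^1(\shO_T(1,0))=H^1(\shO_T(0,1))=0$.
\end{lemma}

\begin{proof}
We twist the Koszul resolution at one or both of the vertices $x_1,y_1$. Suppose the term for $E$ has
cohomology. Then at a twisted vertex the degrees of the edges in $E$ add up to at most one, while at every
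other vertex $E$ contains all or none of the edges. Let $f$ be the edge $\langle x_1,y_1\rangle$.

For $d\geq2$, the vertices other than $x_1,y_1$ span a connected subgraph. Each of $x_1,y_1$ is joined to it
by an edge that has degree two at $x_1$, respectively $y_1$. So no edge of $E$ meets this subgraph, and
$E\subset\{f\}$. For $d=1$ and the twist $(1,1)$, we get $E\subset\{f\}$ directly. For $T_1^+$ and a single
twist, all three edges meet the untwisted vertex, so $E$ is empty. Finally, $E=\{f\}$ contributes only for
the twist $(1,1)$, where its term is the structure sheaf. The assertions follow.
\end{proof}

\subsection{Obstruction to lifting}

We shall extract from a lifting of $T$ a lifting of the Fano plane. Configurations over finite fields are a
known source of obstructions, see \cite{AZ1} and \cite{Langer}. For the use of rigid exceptional curves in
small resolutions, see \cite{CvS}.

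\begin{proof}[Proof of Theorem \ref{thm:lifting} {\rm(iii)}]
Let $\mathfrak T$ be a flat $R$-scheme with closed fiber $T\otimes k'$. We suppress the field extension.

\emph{Step 1. The morphism $(x_1,y_1)$ lifts to some
$(\tilde x,\tilde y)\colon\mathfrak T\to\PP^3_R\times\PP^3_R$.}
Since $H^2(\shO_T)=0$, the sheaf $\shO_T(1,0)$ lifts to an invertible sheaf $\shL$. We have to lift the four
coordinate sections; the argument for $\shO_T(0,1)$ is the same. By Lemma \ref{lem:twists}, only $T=T_1^-$
needs attention.

In this case $\bar T$ is a divisor of bidegree $(1,1)$ in $C\times C$, where $C$ is the cubic surface defined
by $g(x)=\langle x,Fx\rangle$. The partial derivatives $g_i$ of $g$ are the squares of the four coordinates.
So $C$ is smooth, with $\omega_C=\shO_C(-1)$. Let $S$ be its homogeneous coordinate ring. The sequences
$0\to\shO(a-1,-1)\to\shO(a,0)\to\shO_{\bar T}(a,0)\to0$ on $C\times C$ give identifications of graded
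$S$-modules
$$
\bigoplus_{a\geq0}H^0(\shO_T(a,0))=S\quadand\bigoplus_{a\geq0}H^1(\shO_T(a,0))=S(-1).
$$
Let $\mathfrak a\subsetneq R$ be an ideal of length one. By induction, we may assume that the coordinates lift
to sections $\xi_i$ of $\shL/\mathfrak a\shL$. Then all sections of $\shO_T(3,0)$ lift modulo $\mathfrak a$.
So the formation of $H^0(\shL^{\otimes3}/\mathfrak a\shL^{\otimes3})$ commutes with passage to the residue
field, and this module is generated by the monomials in the $\xi_i$. Hence $\tilde g(\xi)=0$ for some cubic
form $\tilde g$ lifting $g$. The connecting maps
$$
\partial\colon H^0(\shL^{\otimes a}/\mathfrak a\shL^{\otimes a})\longrightarrow H^1(\shO_T(a,0))=S_{a-1}
$$
are $R$-linear and obey the Leibniz rule. Thus $\sum g_i\cdot\partial\xi_i=0$ in $S_2$, with scalars
$\partial\xi_i\in S_0$. The $g_i$ are linearly independent, so all $\partial\xi_i$ vanish, and the $\xi_i$ lift.

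\emph{Step 2. There is a bilinear form $b$ over $R$ that lifts the symplectic form and satisfies
$b(\tilde x,\tilde y)=0$.} By Lemma \ref{lem:twists}, the sections of the pullback of $\shO(1,1)$ to
$\mathfrak T$ form a free module of rank $15$, compatibly with base change. The module of bilinear forms
surjects onto it by Nakayama's Lemma. We take for $b$ a suitable generator of the kernel.

\emph{Step 3. Lifting boundary strata.} For an $\FF_2$-rational line $z\subset V$ and an $\FF_2$-rational
plane $U=U^\perp$, consider the subschemes of $T$
$$
P_z=\{x_m=y_m=z\text{ for all }m\}\simeq(\PP^1)^d,\qquad
P_U=\{U_m=U\text{ for all }m\}\simeq(\PP^1\times\PP^1)^d.
$$
By dimension, $P_z$ is a component of the intersection of the $2d$ boundary divisors with letters $s_1,s_3$,
and $P_U$ is a component of the intersection of the $d$ boundary divisors with letter $s_2$. By
\eqref{eq:step}, the normal sheaf of $D_j$ is the restriction of $L_j(\beta_j)$. We evaluate the roots
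$$
\alpha_1=2\varpi_1-\varpi_2,\qquad\alpha_3=2\varpi_3-\varpi_2,\qquad\alpha_2=2\varpi_2-\varpi_1-\varpi_3
$$
on the galleries \eqref{eq:gallery}. This shows that the normal sheaf of $P_z$ is a sum of pullbacks of
$\shO(-1)$ from factors $\PP^1$, and that of $P_U$ is a sum of pullbacks of $\shO(-2,-2)$ from factors
$\PP^1\times\PP^1$. In both cases $H^1$ vanishes. So $P_z$ and $P_U$ lift to closed subschemes
$\mathfrak P_z,\mathfrak P_U\subset\mathfrak T$ that are smooth over $R$. For $z\subset U$, the schemes $P_z$
and $P_U$ meet transversally in one point. Hence $\mathfrak P_z\cap\mathfrak P_U$ is a section over $R$.

\emph{Step 4. The configuration.} The morphism $(\tilde x,\tilde y)$ sends $\mathfrak P_z$ into an affine open
set, and $H^0(\shO_{\mathfrak P_z})=R$. So it is constant there, with some value $(\tilde x_z,\tilde y_z)$
lifting $(z,z)$. Products of projective lines are rigid, and invertible sheaves on them lift uniquely. Hence
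$\mathfrak P_U\simeq(\PP^1_R)^{2d}$, and on it $\tilde x$ and $\tilde y$ factor over two different projections
to $\PP^1_R$. For rational lines $z,z'\subset U$, there is consequently a section of $\mathfrak P_U$ with
image $(\tilde x_z,\tilde y_{z'})$. Any two orthogonal rational lines lie in some $U$, so Step 2 gives
$$
b(\tilde x_z,\tilde y_{z'})=0\quad\text{whenever}\quad\langle z,z'\rangle=0.
$$
Thus the fifteen points and the fifteen planes of $\PP^3(\FF_2)$ lift to $R$, together with all their
incidences.

Fix one of the lifted planes. It is a copy of $\PP^2_R$ containing seven of the points. Each collinear triple
among them lies in a second plane, and so remains collinear over $R$. We may assume that four of the points
are $e_1,e_2,e_3,e_1+e_2+e_3$. The other three are then $e_1+e_2$, $e_1+e_3$ and $e_2+e_3$. They are collinear
and have determinant $\pm2$, so $2=0$ in $R$.
\end{proof}

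\begin{remark}
By \cite{DL}, Theorem 7.1, the stratum $X(v)$ has Euler number $(-1)^{\ell(v)}$ times the prime-to-$p$ part of
the index in $G^\varphi$ of a finite torus of type $v$. Summing over the eight strata gives
\begin{align*}
e(T_1^+)&=315-3\cdot105+35+2\cdot45-21=104,\\
e(T_1^-)&=135-2\cdot81-45+135+2\cdot45-81=72.
\end{align*}
So the two threefolds are different. We have not determined whether they are birational to any of the examples
in \cite{Schroeer} or \cite{HIS}. Note also that $H^3(\shO)\neq0$ on $T_1^+$, although this variety belongs to
the split group $\SL_4$ and is related to the rational variety $\bX(s_1s_2s_3)$ by a cyclic shift. These shifts
are inseparable, and need not preserve coherent cohomology.
\end{remark}

\section{Negativity}\label{sec:negativity}

\subsection{Formulation of the classification}

We regard weights as functions on coroots, and write $\lambda(\gamma)=\langle\lambda,\gamma\rangle$. Let
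$N(w)$ be the set of positive coroots $\gamma$ with $w\gamma<0$. For a reduced word, the coroots in
\eqref{eq:boundary} are exactly the elements of $N(w)$. Hence the canonical divisor has negativity if and only if
$$
\mu_w(\gamma)\leq1\quad\text{for all }\gamma\in N(w).
$$
This does not depend on the reduced expression, and we say that \emph{$w$ has negativity}. Let $\alc$ be the
\emph{fundamental alcove}, that is, the set of real weights with values in $[0,1]$ on all positive coroots.

\begin{definition}
An element $v\in W$ with support $I$ is \emph{small} if $\mu_v$ takes values in $[0,1]$ on the positive coroots
of the subsystem $\Phi_I$.
\end{definition}

Equation \eqref{eq:mu} can be rewritten as $(\varphi^*-v)(\rho-\mu_v)=\rho-v\rho$. So $\rho-\mu_v$ lies in the
span of $\Phi_I$, and can be computed in the Levi datum for $I$. Thus smallness and negativity only depend on
this Levi datum, and can be checked on its indecomposable factors.

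Let $W_1\subset W$ be the subgroup generated by the $s\in\bbS$ with $q_s=1$. It is trivial if $\varphi$ is the
Frobenius map of a form over a finite field.

\begin{theorem}\label{thm:reduction}
For any Deligne--Lusztig datum, an element $w$ has negativity if and only if $w=uv\,\sigma(u)^{-1}$, where $v$
is small, $u\in W_1$, and $\mu_v(\sigma\gamma)\leq1$ for all $\gamma\in N(u)$.
\end{theorem}

It remains to list the small elements, and for this we may assume that the datum is indecomposable and the
support is full. Number the components $\Phi_m$, $m\in\ZZ/d\ZZ$ so that $\sigma(\Phi_m)=\Phi_{m-1}$. We call
$v=(v_m)\in W$ \emph{standard} if every component fits into a row of the following table:
$$
\begin{array}{clll}
\toprule
&\text{type of }\Phi_m&q\text{ on }\Phi_m&v_m\\
\midrule
(1)&\text{arbitrary}&1&1\\
(2)&A_1&q\geq2&1,\ s_1\\
(3)&A_2&2&s_1s_2,\ s_2s_1,\ w_0\\
(4)&A_2&3&w_0\\
(5)&A_3&2&s_1s_3s_2s_1s_3,\ w_0\\
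(6)&C_2&2&s_2s_1s_2,\ w_0\\
(7)&C_2&q_{s_1}=2,\ q_{s_2}=1&s_1s_2,\ s_1s_2s_1\\
\bottomrule
\end{array}
$$
If both rows (6) and (7) occur, we require in addition one of the following two conditions:
\begin{itemize}
\item[(a)] Every $v_m$ is the first entry of its row.
\item[(b)] Between any two successive components from row (6) there is an even number of components from row
(7). Counted with increasing $m$, the first, third, fifth, \ldots\ of these have $v_m=s_1s_2$.
\end{itemize}

\begin{theorem}\label{thm:small}
For an indecomposable datum, we have $\mu_w\in\alc$ if and only if $w\in v\Stab_W(\mu_v)$ for some standard
element $v$. In particular, the small elements of full support are the elements of full support in these cosets.
\end{theorem}

\subsection{Reduction to the alcove}

Fix $w\in W$, and write $\mu=\mu_w$ and $\nu=w\mu$. Equation \eqref{eq:mu} says
\begin{equation}\label{eq:values}
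q_\gamma\,\mu(\sigma\gamma)=\nu(\gamma)+\kappa(\gamma)\qquad(\gamma\in\Phi^\vee).
\end{equation}
We have $\kappa(\alpha_s^\vee)=q_s-1\geq0$. Each positive coroot $\gamma$ is conjugate to a simple coroot
occurring in it, so $\kappa(\gamma)\geq q_\gamma-1$. Therefore
\begin{equation}\label{eq:key}
q_\gamma\,(\mu(\sigma\gamma)-1)\geq\nu(\gamma)-1\qquad(\gamma>0).
\end{equation}

\begin{lemma}\label{lem:lower}
The element $w$ has negativity if and only if $\nu(\gamma)\geq-1$ for all positive coroots $\gamma$.
\end{lemma}

\begin{proof}
The condition is sufficient, because $\mu(\gamma)=-\nu(-w\gamma)$. Now suppose that $w$ has negativity. It
suffices to show $\mu\geq-1$ on positive coroots, for then $\nu(\gamma)=\mu(w^{-1}\gamma)\geq-1$ for $\gamma>0$
and either sign of $w^{-1}\gamma$.

Assume that the minimum $c$ of $\mu$ on the positive coroots is less than $-1$, and let $M$ be the set where it
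is attained. If $\sigma w\gamma\in M$, then $w\gamma>0$, and \eqref{eq:key} gives
$$
\mu(\gamma)\leq1+q_\gamma(c-1)\leq c<-1.
$$
If $\gamma$ were negative, then $-\gamma\in N(w)$ would violate negativity. So $\gamma$ is positive, whence
$\gamma\in M$ and $q_\gamma=1$. Thus $\varphi_*\circ w$ permutes the finite set $M$, in contradiction to
\eqref{eq:expanding}.
\end{proof}

\begin{proposition}\label{prop:alcove}
The element $w$ is small if and only if it has negativity and $\mu_w$ is dominant.
\end{proposition}

\begin{proof}
Let $w$ be small, with support $I$. It clearly has negativity. The vector $\rho-\mu$ lies in the span of
$\Phi_I$ and is dominant there, so it is a non-negative combination of the $\alpha_s$ with $s\in I$. Hence
$\mu(\alpha_t^\vee)\geq1$ for $t\notin I$, and $\mu$ is dominant.

For the converse we may assume that $w$ has full support. We have to show that
$$
J=\{\gamma\in\Phi^\vee\mid\mu(\gamma)>1\}
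$$
is empty. By dominance, $J$ consists of positive coroots, and by negativity so does $wJ$. Now \eqref{eq:key}
gives $\sigma wJ\subset J$, and therefore $wJ=\sigma^{-1}J$.

Call a set $J'$ of coroots \emph{ascending} if $\gamma\in J'$ and $\alpha_s(\gamma)<0$ imply $s\gamma\in J'$.
Let $\xi'$ be the sum of the elements of such a set. Then
$$
\alpha_s(\xi')=\sum_{\gamma\in J'\smallsetminus sJ'}\alpha_s(\gamma),
$$
and all terms on the right are positive. So $\xi'$ is dominant, and it is fixed by $s$ if and only if $sJ'=J'$.

The set $J$ is ascending, because $\mu$ is dominant. The set $\sigma^{-1}J$ is ascending as well, because
$\sigma$ is compatible with the reflections and preserves the signs of the pairings. So if $\xi$ is the sum over
$J$, then both $\xi$ and $w\xi$ are dominant, and thus $w\xi=\xi$. It follows that $w$ lies in the subgroup
generated by $I=\{s\in\bbS\mid sJ=J\}$. Hence $\sigma^{-1}J=wJ=J$, and $I$ is $\sigma$-stable. Since $w$ has full
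support, we get $I=\bbS$. So $J$ is a $W$-stable set of positive coroots, and must be empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $\Psi_1$ be the set of positive coroots belonging to $W_1$, and $\Psi_2$ the set of the remaining positive
coroots. The group $W_1$ fixes $\kappa$ and permutes $\Psi_2$. On $\Psi_1$ we have $q=1$ and $\kappa=0$, while
$\kappa\geq1$ on $\Psi_2$. If $w=uv\,\sigma(u)^{-1}$ with $u\in W_1$, then applying $u$ to the equation
\eqref{eq:mu} for $v$ shows
$$
\mu_w=\sigma(u)\mu_v\quadand w\mu_w=u(v\mu_v).
$$

Suppose that $w$ has negativity. By Lemma \ref{lem:lower} and \eqref{eq:values}, the weight $\mu_w$ is
non-negative on $\sigma\Psi_2$. Choose $u\in W_1$ so that $\sigma(u)^{-1}\mu_w$ is non-negative on
$\sigma\Psi_1$. Then $v=u^{-1}w\,\sigma(u)$ has dominant $\mu_v$.

Now consider any $w=uv\,\sigma(u)^{-1}$ with $u\in W_1$ and $\mu_v$ dominant. The weights $w\mu_w$ and $v\mu_v$
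take the same set of values on $\Psi_2$. For $\gamma\in\Psi_1$ we have
$(v\mu_v)(\gamma)=\mu_v(\sigma\gamma)\geq0$. So $w\mu_w\geq-1$ holds on $\Psi_1$ if and only if
$\mu_v(\sigma\gamma)\leq1$ for all $\gamma\in N(u)$. By Lemma \ref{lem:lower}, the element $w$ has negativity if
and only if this condition holds and $v$ has negativity. Proposition \ref{prop:alcove} completes the proof.
\end{proof}

\subsection{Enumeration of small elements}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We have $\mu_w=\mu_v$ if and only if $w\mu_v=v\mu_v$. So there are two things to show: if $\mu=\mu_w$ lies in
$\alc$, then $\nu=v\mu$ for some standard $v$; and $\mu_v\in\alc$ for each standard $v$.

Suppose $\mu\in\alc$. Then $|\nu|\leq1$ on all coroots. Moreover, each component $\mu_{m-1}$ determines the
next one, because
\begin{equation}\label{eq:recursion}
\nu_m=\varphi^*\mu_{m-1}-\kappa_m,\quad\text{and $\mu_m$ is the dominant conjugate of $\nu_m$.}
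\end{equation}
From \eqref{eq:values} we get, for $\gamma>0$,
\begin{equation}\label{eq:bound}
\kappa(\gamma)\leq q_\gamma+1,\quad\text{with equality only if $\mu(\sigma\gamma)=1$ and $\nu(\gamma)=-1$.}
\end{equation}

\emph{Step 1. The possible types.} Let $\theta$ be the highest coroot of $\Phi_m$, and $h$ the Coxeter number.
If $q\geq2$ is constant on $\Phi_m$, then $\kappa(\theta)=(q-1)(h-1)$, and \eqref{eq:bound} becomes
$$
(q-1)(h-2)\leq2.
$$
This leaves the rows (2)--(6), with equality in the rows (4)--(6).

If $q$ is not constant, it equals $pq_0$ on long coroots and $q_0$ on short coroots. Let $\theta'$ be the highest
short coroot. It involves simple coroots of both lengths, so \eqref{eq:bound} gives
$(pq_0-1)+(q_0-1)\leq q_0+1$, and hence $q_0=1$. Then $(p-1)l\leq2$, where $l$ is the sum of the coefficients of
the long simple coroots in $\theta'$. This excludes $F_4$, where $l=3$, and coroot systems of type $B_r$ with
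$r\geq4$, where $l=r-1$.

In type $G_2$ we have equality in \eqref{eq:bound} for both $\theta$ and $\theta'$. So $\mu_{m-1}$ takes the
value one on both dominant coroots. Their difference is the sum of the simple coroots, so $\mu_{m-1}=0$, a
contradiction.

For a coroot system of type $B_3$, with simple coroots $e_1-e_2$, $e_2-e_3$, $e_3$, we have equality for
$\theta'=e_1$. So $\nu(e_1)=-1$, and $|\nu|\leq1$ forces $\nu(e_2)=\nu(e_3)=0$. Thus $\mu_m$ is an integral
weight, and by \eqref{eq:recursion} so are all components of $\mu$. But \eqref{eq:values} for $\gamma=e_2-e_3$
reads $2\mu(\sigma\gamma)=1$, a contradiction.

If $q$ is non-constant on a coroot system of type $C_r$, then it is also non-constant on one of type $B_r$. So
only row (7) remains.

\emph{Step 2. The possible elements.} We now go through the rows, and treat both assertions together. For the
second one we use the affine maps
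$$
f_m(\lambda)=(\varphi^*)^{-1}(v_m\lambda+\kappa_m).
$$
Suppose there are non-empty compact convex subsets $E_m$ of the alcoves $\alc_m$ of the components, with
$f_m(E_m)\subset E_{m-1}$. Then the cyclic composition of the $f_m$ has a fixed point. This yields a solution of
\eqref{eq:mu} in $\alc$, so $\mu_v\in\alc$.

In row (1), the weight $\nu_m=\varphi^*\mu_{m-1}$ is already dominant, so $v_m=1$ works, and $f_m$ identifies the
two alcoves. We may therefore skip these components. By \eqref{eq:expanding}, some other row occurs.

In row (2) we have $\nu_m=\pm\mu_m$, and both maps $f_m(x)=(q-1\pm x)/q$ preserve $[0,1]$.

In row (3) we have $\nu(\theta)=2\mu(\sigma\theta)-2\leq0$. This half-plane is the union of the three closed
chambers belonging to the listed elements, so $\nu_m=v_m\mu_m$ for one of them. Conversely, for these $v_m$ and
$\lambda\in\alc_m$, the weight $(v_m\lambda+\rho)/2$ is dominant and at most one on $\theta$. So
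$f_m(\alc_m)\subset\alc_{m-1}$.

In row (4) we have $\mu(\sigma\theta)=1$ and $\nu(\theta)=-1$. The two values of $\nu_m$ on the simple coroots are
at least $-1$ and have sum $-1$. So $\nu_m$ is anti-dominant, and $\nu_m=w_0\mu_m$. Conversely, $f_m$ fixes
$\rho/2$.

For the rows (6) and (7) we use the Bourbaki coordinates. Then $\rho=(2,1)$, and the alcove consists of the
$(x,y)$ with $x\geq y\geq0$ and $x+y\leq1$. Consider its edges
$$
E=\{x+y=1\}\quadand E'=\{y=0\},
$$
which meet in $\varpi_1=(1,0)$. Write $\mu_{m-1}=(x,y)$.

In row (6), equality in \eqref{eq:bound} gives $\mu_{m-1}\in E$, and $\nu_m=(-2y,2y-1)$. Hence $\mu_m\in E$. The
listed elements act as $(x,y)\mapsto(-y,-x)$ and $(x,y)\mapsto(-x,-y)$, so one of them sends $\mu_m$ to $\nu_m$.
Conversely, both maps $f_m$ preserve $E$.

In row (7) we have $\varphi^*(x,y)=(x+y,x-y)$ and $\kappa_m=(1,0)$, so
$$
\nu_m=(x+y-1,\;x-y).
$$
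The listed elements act as $(x,y)\mapsto(-y,x)$ and $(x,y)\mapsto(-x,y)$, so again one of them sends $\mu_m$ to
$\nu_m$. Conversely, if $v_m\lambda=(-x',y')$ with $x',y'\geq0$ and $x'+y'\leq1$, then
$$
f_m(\lambda)=\tfrac12\,(1-x'+y',\;1-x'-y')
$$
lies in the alcove. Both maps $f_m$ send $E$ into $E'$, and the one for $s_1s_2$ sends $E'$ into $E$.

Suppose now that both rows (6) and (7) occur. In row (7), if $\mu_{m-1}\in E$ then $\mu_m\in E'$ and
$\nu_m=s_1s_2\mu_m$, while if $\mu_{m-1}\in E'$ then $\mu_m\in E$. In both rows, $\mu_{m-1}=\varpi_1$ gives
$\mu_m=\varpi_1$, and the first entry of the row sends $\mu_m$ to $\nu_m$. So either all $\mu_m$ equal $\varpi_1$,
which gives condition (a), or none does. In the latter case, a component from row (6) starts and ends on $E$, and
each component from row (7) switches the edge. This gives condition (b). Conversely, we take $E_m=\{\varpi_1\}$ in
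case (a). In case (b) we take $E_m=E'$ for the first, third, \ldots\ components from row (7), and $E_m=E$ otherwise.

For row (5) we use the coordinates of $D_3$. Then $\rho=(2,1,0)$, and the alcove is given by $x\geq y\geq|z|$ and
$x+y\leq1$. For $\mu_{m-1}=(x,y,z)$, equality in \eqref{eq:bound} gives $x+y=1$ and $\nu_m=(-2y,2y-1,\pm2z)$. The
first two absolute values add up to one, so $|\nu|\leq1$ forces the third to be the smallest. Thus $|z|$ doubles at
each such component, and must vanish by periodicity. The listed elements send $(x,y,z)$ to $(-y,-x,z)$ and
$(-x,-y,z)$, and we conclude as in row (6).
\end{proof}

\subsection{Connected Dynkin diagrams}\label{subsec:connected}

\begin{proof}[Proof of Theorem \ref{main:negativity}]
Here $d=1$, and we look for the elements of full support with negativity. In type $A_1$ the element $s_1$ is
standard. For constant $q$ we have $\mu_{w_0}=\frac{q-1}{q+1}\rho$, which has trivial stabilizer. Up to the diagram
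symmetry of $A_2$, the other standard elements have the following weights, as one checks by substitution into
\eqref{eq:mu}:
$$
\begin{array}{llll}
\toprule
\text{type}&v&\mu_v&\Stab_W(\mu_v)\\
\midrule
A_2&s_1s_2&(\varpi_1+4\varpi_2)/7&1\\
{}^2A_2&s_1s_2&\varpi_1&\langle s_2\rangle\\
C_2&s_2s_1s_2&\varpi_1&\langle s_2\rangle\\
A_3,\ {}^2A_3&s_1s_3s_2s_1s_3&\varpi_2&\langle s_1,s_3\rangle\\
{}^2C_2&s_1s_2&\varpi_1&\langle s_2\rangle\\
{}^2C_2&s_1s_2s_1&\rho/5&1\\
\bottomrule
\end{array}
$$
Theorems \ref{thm:reduction} and \ref{thm:small} now give the assertion whenever $W_1$ is trivial. What remains are
the three Suzuki--Ree types with $\varphi^2=F$.

In type ${}^2C_2$ we have $W_1=\langle s_2\rangle$, and the small elements are $1,s_1,s_1s_2,s_1s_2s_1$. Each of
them satisfies $\mu_v(\alpha_1^\vee)\leq1$. So the elements $s_2vs_1$ also have negativity, and these are the other
four elements of $W$.

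In type ${}^2G_2$ we also have $W_1=\langle s_2\rangle$. The only small element is $v=1$, with $\mu_v=\rho$, and it
yields $w=s_2s_1$.

In type ${}^2F_4$ we have $W_1=\langle s_1,s_2\rangle$. Let $w=uv\,\sigma(u)^{-1}$ be as in Theorem
\ref{thm:reduction}. By Theorem \ref{thm:small}, the support $I$ of $v$ is not full. If $v=1$, then $\mu_v=\rho$, so
$N(u)$ consists of simple coroots. Then $u$ has length at most one, and $w$ does not have full support.

Otherwise $I=\{s_2,s_3\}$ or $I=\{s_1,s_4\}$, and $\rho-\mu_v$ is a non-zero dominant vector for $\Phi_I$. By
\eqref{eq:recursion}, if it vanished on one component of $\Phi_I$, it would vanish on all of them. So its
coefficients at the $\alpha_s$, $s\in I$ are strictly positive. Every $t\notin I$ has a neighbor in $I$, whence
$\mu_v(\alpha_t^\vee)>1$. Since $\mu_v$ is dominant, the condition on $N(u)$ forces $u$ to lie in the subgroup
generated by $I$. Again $w$ does not have full support.
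\end{proof}

\begin{remark}
The element $u$ in Theorem \ref{thm:reduction} cannot be dispensed with, and for arbitrary data negativity does not
bound the rank of the components. For any $G$ and $\varphi$, the word $(s_1,s_1,s_2,s_2,\ldots,s_r,s_r)$ has product
$w=1$ and $\mu_w=\rho$, so \eqref{eq:boundary} gives $K_X=-2(D_1+D_3+\ldots+D_{2r-1})$. After inserting identity maps
as in Section \ref{subsec:strings}, it becomes a reduced word for a power of $G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ1}
P.\ Achinger, M.\ Zdanowicz:
Some elementary examples of non-liftable varieties.
Proc.\ Amer.\ Math.\ Soc.\ 145 (2017), 4717--4729.

\bibitem{AZ2}
P.\ Achinger, M.\ Zdanowicz:
Non-liftable Calabi--Yau varieties in characteristic $p\geq5$.
Preprint, arXiv:1710.08202.

\bibitem{BR}
C.\ Bonnaf\'e, R.\ Rouquier:
On the irreducibility of Deligne--Lusztig varieties.
C.\ R.\ Math.\ Acad.\ Sci.\ Paris 343 (2006), 37--39.

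\bibitem{BCCO}
D.\ Burek, T.\ Chmiel, S.\ Cynk, M.\ Oczko:
A projective Calabi--Yau threefold in characteristic 5 non-liftable to characteristic 0.
Preprint, arXiv:2611.15943.

\bibitem{Chary}
B.\ N.\ Chary:
On Fano and weak Fano Bott--Samelson--Demazure--Hansen varieties.
J.\ Pure Appl.\ Algebra 222 (2018), arXiv:1801.07510.

\bibitem{CvS}
S.\ Cynk, D.\ van Straten:
Small resolutions and non-liftable Calabi--Yau threefolds.
Manuscripta Math.\ 130 (2009), 233--249.

\bibitem{DL}
P.\ Deligne, G.\ Lusztig:
Representations of reductive groups over finite fields.
Ann.\ of Math.\ 103 (1976), 103--161.

\bibitem{DMR}
F.\ Digne, J.\ Michel, R.\ Rouquier:
Cohomologie des vari\'et\'es de Deligne--Lusztig.
Adv.\ Math.\ 209 (2007), 749--822.

\bibitem{DK}
I.\ Dolgachev, S.\ Kond\=o:
A supersingular K3 surface in characteristic 2 and the Leech lattice.
Int.\ Math.\ Res.\ Not.\ 2003, 1--23.

\bibitem{Ekedahl}
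T.\ Ekedahl:
On non-liftable Calabi--Yau threefolds.
Preprint, arXiv:math/0306435.

\bibitem{GS}
U.\ G\"ortz, S.\ Schr\"oer:
Deligne--Lusztig varieties whose canonical divisors have negativity.
Preprint, arXiv:2605.02522.

\bibitem{Hansen}
S.\ Hansen:
Canonical bundles of Deligne--Lusztig varieties.
Manuscripta Math.\ 98 (1999), 363--375.

\bibitem{Hirokado}
M.\ Hirokado:
A non-liftable Calabi--Yau threefold in characteristic 3.
Tohoku Math.\ J.\ 51 (1999), 479--487.

\bibitem{HIS}
M.\ Hirokado, H.\ Ito, N.\ Saito:
Calabi--Yau threefolds arising from fiber products of rational quasi-elliptic surfaces, II.
Manuscripta Math.\ 125 (2008), 325--343.

\bibitem{Langer}
A.\ Langer:
Birational geometry of compactifications of Drinfeld half-spaces over a finite field.
Adv.\ Math.\ 345 (2019), 861--908.

\bibitem{LT}
N.\ Lauritzen, J.\ F.\ Thomsen:
Line bundles on Bott--Samelson varieties.
J.\ Algebraic Geom.\ 13 (2004), 461--473.

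\bibitem{Mozes}
S.\ Mozes:
Reflection processes on graphs and Weyl groups.
J.\ Combin.\ Theory Ser.\ A 53 (1990), 128--142.

\bibitem{Schroeer}
S.\ Schr\"oer:
Some Calabi--Yau threefolds with obstructed deformations over the Witt vectors.
Compos.\ Math.\ 140 (2004), 1579--1592.

\end{thebibliography}
\end{document}
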